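# Forecast Aggregation Without Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyman and Roughgarden attached to each proper scoring rule $s$ a way of combining forecasts, called quasi-arithmetic (QA) pooling. We show that for Bayesian experts, whose information may be correlated in any way, QA pooling is singled out by what can be learned without ever observing an outcome.

- For every continuous proper scoring rule with convex exposure, bounded or not, the weights of the QA pool can be learned with vanishing regret *from the forecasts alone*. Neyman and Roughgarden left this open for unbounded rules even when outcomes are observed. For the standard binary rules, our rate is optimal in the horizon up to a logarithmic factor.
- No other smooth pooling method has this property: for any other, a learner without outcomes can be forced to suffer linear regret.
- For every continuous proper scoring rule, the best score that *any* aggregator can guarantee from the law of the forecasts is attained by a limit of additive QA pools. This optimum can also be learned without outcomes.
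- The same optimum, computed for the experts' signals, is the price in every equilibrium of a one-round market.

## 1. Introduction and motivation

### 1.1. Pooling forecasts that cannot be checked

You advise a foundation on long-term planning. A panel of experts has given you probabilities for a thousand questions about the year 2075. Some panelists know more than others, and some have read the same reports and are repeating one another. You would like to weight them accordingly. The usual approach is to score them on resolved questions, but none of yours will resolve in your lifetime. Can you still find the right weights?

It may seem that you need a model of how the experts' errors are related, such as independence conditional on the outcome. We assume only that each expert is Bayesian, and hence *calibrated*: of the events to which the expert assigns probability 30%, about 30% occur.

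Calibration makes the joint behavior of the forecasts informative. Suppose that each of two experts reports $0$ half of the time and $1/2$ otherwise. If they always agree, then two reports of $1/2$ mean $1/2$. Now suppose that their reports are independent. On half of the occasions when the first expert says $1/2$, the second rules the event out. The event must therefore occur on all the remaining occasions, so two reports of $1/2$ mean certainty. No outcome was consulted in either case.

### 1.2. Our definitions

Let $s(p;j)$ be the score of forecast $p$ when outcome $j$ occurs, and let $\mathbf s(p)$ be the vector of these scores. The *QA pool* [NR21] of forecasts $p_1,\dots,p_m$ with weights $w_1,\dots,w_m$ is, roughly, the forecast whose score vector equals $\sum_i w_i\mathbf s(p_i)$ up to an additive constant. The quadratic rule gives linear pooling, and the logarithmic rule gives logarithmic pooling.

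We call a learner *blind* if it sees past forecasts but no outcomes. We still judge it by its actual score, against the weights that are best in hindsight for the actual outcomes.

### 1.3. Our results

Our main result is a characterization. It uses the *convex exposure* condition of [NR21], which holds for all binary rules and for the quadratic, logarithmic and spherical rules.

**Theorem (informal).** *Let $s$ be a proper scoring rule with convex exposure, and let the experts be calibrated. The weights of a smooth pooling method can be learned blindly, with vanishing regret under $s$, if and only if the method is QA pooling with respect to $s$.*

**(Section 4) Learning weights without outcomes.** With $m$ experts, $n$ outcomes and $T$ rounds, we obtain regret $O(m(n+\log T)\rho(T))$. Here $\rho(T)=o(T)$ is an explicit function of the tail of the scoring rule. The experts' information may change adversarially from round to round. Neyman and Roughgarden treated bounded rules [NR21] and the logarithmic rule [NR22], using outcomes in both cases. Both papers ask about other unbounded rules.

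**(Section 5) Uniqueness.** The converse holds among all smooth pooling methods. It does not assume associativity, monotonicity or a quasi-arithmetic form.

**(Section 6) Max-min optimality among all aggregators.** We then allow arbitrary functions of the reports. The max-min optimal one is again built by adding score vectors, one from each expert. It can be learned blindly, and a one-round market implements it. This supplies a Bayesian justification for non-idempotent QA pooling and an interpretation in terms of trade, both of which were asked for in [NR21] (see also [Ney24]).

## 2. Related work

**Learning pooling weights.** Our protocol is that of [NR22], with the outcomes withheld. For the logarithmic rule, that paper proves regret $O(m^{(3-\alpha)/2}n\sqrt T\log T)$ for fixed $\alpha\in(0,1/2)$. Our bound for that rule is $O(m(n+\log T)\sqrt T)$. Our update is mirror ascent with the logarithmic barrier, a standard tool (see e.g. [FLL+16]).

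**Combining predictors without labels.** Methods descending from Dawid and Skene [DS79] typically rely on conditional independence. Krogh and Vedelsby [KV95] and Heskes [Hes98] observed, for linear and logarithmic pools respectively, that the advantage of a pool over its members can be estimated from unlabeled data. The max-min theorem of [NR21] extends the underlying identity to QA pools, and it is our starting point. Satopää, Jensen, Pemantle and Ungar [SJPU17] use calibration to fit a Gaussian model of experts without outcomes. We know of no earlier blind regret bound for the QA pools of general scoring rules, and of no earlier converse.

**Robust aggregation.** Arieli, Babichenko and Smorodinsky [ABS18] study an aggregator who sees one profile of forecasts; see [GHH+24, CPT26] for later progress. In [DIL21, LR22] each source is understood separately, but the correlation between sources is unknown. Guo, Li and Mu [GLM26] also study robust aggregation of calibrated forecasts, and we claim no priority for the max-min criterion of Section 6. Lin and Chen [LC23] show that learning the full Bayesian aggregate takes exponentially many samples in $m$, even with outcomes.

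**Maximum entropy.** The proof of Theorem 6.2 follows the duality between robust prediction and maximum entropy developed by Grünwald and Dawid [GD04]; compare [Csi75]. Balsubramani and Freund [BF16] used such a duality to combine classifiers from unlabeled data and bounds on their errors. In our setting, calibration supplies the constraints.

**Markets and teams.** Our market uses the cost functions of [Han03, ACV13]. Its analysis uses Radner's observation that individually optimal play is jointly optimal in a smooth concave team problem [Rad62]. Peker [Pek24] proposed rewarding experts for the accuracy of their average.

## 3. Preliminaries

Throughout, $m,n\ge2$. We write $\Delta^n$ for the probability simplex, $\delta_j$ for its vertices, and $\mathbf 1$ for the all-ones vector.

### 3.1. Scoring rules and QA pooling

We keep the standing assumptions of [NR21]. The rule $s$ is strictly proper. Each $s(\cdot;j)$ is continuous into $\mathbb R\cup\{-\infty\}$ and is finite when $p(j)>0$. The expected score $G(p)=\sum_jp(j)s(p;j)$ is continuous, and it is strictly convex by properness. Let $\mathcal D$ be the set of forecasts all of whose scores are finite.

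Subtracting $s(\delta_j;j)$ from $s(\cdot;j)$ changes neither QA pools nor differences in score. We therefore assume that $s(\delta_j;j)=0$. By properness,
$$\ell(p;j):=-s(p;j)\ge0,\qquad -H\le G\le0,\qquad\text{where }H:=-\min G.$$

For $\theta\in\mathbb R^n$, define
$$C(\theta)=\max_{q\in\Delta^n}\{\langle\theta,q\rangle-G(q)\},$$
and let $\pi(\theta)$ be the unique maximizer. The function $C$ is convex and continuously differentiable, with gradient $\pi$ [Roc70, §§23, 25]. In particular, it is 1-Lipschitz in the supremum norm. The definition gives $C(\theta)\ge\max_j\theta(j)$ and $C(0)=H$. Adding $\lambda\mathbf 1$ to $\theta$ adds $\lambda$ to $C$ and leaves $\pi$ unchanged. For $p\in\mathcal D$, properness gives $\pi(\mathbf s(p))=p$ and $C(\mathbf s(p))=0$.

In this notation, the QA pool of $p_1,\dots,p_m\in\mathcal D$ with weights $w\in\Delta^m$ is $\pi(\sum_iw_i\mathbf s(p_i))$. The rule has *convex exposure* if $\mathbf s(\mathcal D)+\mathbb R\mathbf 1$ is convex. The following is a dual form of [NR21, Theorem 4.1].

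**Proposition 3.1.** *For all $\theta\in\mathbb R^n$ and all $j$,*
$$s(\pi(\theta);j)\ge\theta(j)-C(\theta).$$
*Equality holds if $\pi(\theta)$ gives $j$ positive probability. It holds for every $j$ if $s$ has convex exposure and $\theta$ is in the convex hull of $\mathbf s(\mathcal D)$.*

*Proof.* Let $q=\pi(\theta)$ and $q_\epsilon=(1-\epsilon)q+\epsilon\delta_j$. The definition of $C$ and properness give
$$(1-\epsilon)G(q)+\epsilon(\theta(j)-C(\theta))=\langle\theta,q_\epsilon\rangle-C(\theta)\le G(q_\epsilon)\le(1-\epsilon)G(q)+\epsilon s(q_\epsilon;j).$$
Cancel, divide by $\epsilon$, and let $\epsilon\to0$ to obtain the inequality. Both of its sides average to $G(q)$ under $q$, so they agree on the support of $q$. In the last case, $\theta=\mathbf s(p)+\lambda\mathbf 1$ for some $p\in\mathcal D$, so $\pi(\theta)=p$ and $C(\theta)=\lambda$. ∎

### 3.2. Bayesian experts

An *information structure* is a joint law of signals $X=(X_1,\dots,X_m)$ and an outcome $J$. Expert $i$ forecasts $p_i=\mathbb E[\delta_J\mid X_i]$. A joint law of forecasts and outcome is *calibrated* if $\mathbb E[\delta_J\mid p_i]=p_i$ for every $i$. Every information structure induces a calibrated law. Conversely, a calibrated law is an information structure with $X_i=p_i$.

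## 4. Learning weights without outcomes

In each round $t=1,\dots,T$, the learner chooses $w^t\in\Delta^m$. An adversary, who knows $w^t$ and the whole history, chooses a calibrated law with forecasts in $\mathcal D$. Then $(p_1^t,\dots,p_m^t,J^t)$ is drawn from this law. A blind learner is shown only the forecasts.

Let $S_t(w)$ be the score on outcome $J^t$ of the pool with weights $w$. The *regret* is
$$\max_{u\in\Delta^m}\sum_tS_t(u)-\sum_tS_t(w^t).$$
Our rate is expressed through
$$\rho(T)=\sup_{p\in\mathcal D,\ j}\ \ell(p;j)\min\left\{Tp(j),\sqrt{Tp(j)}\right\}.$$

**Theorem 4.1.** *Let $s$ have convex exposure. Then $\rho(T)=o(T)$, and for QA pooling the blind Algorithm 4.2 has expected regret at most*
$$m\,(12n+\ln(T+3))\,\rho(T).$$

For bounded rules and for the logarithmic rule, $\rho(T)=O(\sqrt T)$. For the *power rule* $G(p)=1-\sum_jp(j)^\gamma$ with $0<\gamma<1$, we have $\ell(p;j)=\gamma p(j)^{\gamma-1}+O(1)$, so $\rho(T)=\Theta(T^{\max\{1/2,\,1-\gamma\}})$.

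The idea is that the score of a QA pool is the weighted average of the experts' scores, plus a bonus that does not depend on the outcome. A calibrated expert's forecast $p$ already reveals the expected score $G(p)$. Accordingly, define the *certificate*
$$c_t(w)=\sum_iw_iG(p_i^t)-C\Big(\sum_iw_i\mathbf s(p_i^t)\Big).$$
This is a concave function that the learner can compute. By Proposition 3.1,
$$S_t(w)=c_t(w)+\sum_iw_i\xi_i^t,\qquad\text{where }\xi_i^t=s(p_i^t;J^t)-G(p_i^t).\tag{1}$$
Calibration makes each $\xi_i^t$ a martingale difference. The remaining difficulty is that $c_t$, its gradient and $\xi_i^t$ are all unbounded, and may have infinite variance.

**Algorithm 4.2.** Let $\rho=\rho(T)$ and $\eta=1/\rho$, and start with uniform weights. After round $t$, let $p^*$ be the pool just issued, and compute
$$Z_t=H+\min_j\max_i\ell(p_i^t;j),\qquad a_i^t=H+G(p_i^t)+G(p^*)-\langle\mathbf s(p_i^t),p^*\rangle.$$

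- If $Z_t>\rho/2$, keep the weights unchanged.
- Otherwise, set $1/w_i^{t+1}=1/w_i^t-\eta a_i^t+\lambda_t$, where $\lambda_t\ge0$ is chosen so that the new weights sum to one.

*Proof of Theorem 4.1.* We proceed in four steps.

*Step 1: the rate is sublinear.* Suppose that $p(j)<1$, and let $p'$ be $p$ conditioned on the outcome not being $j$. Properness gives $G(p)\le p(j)s(p;j)+(1-p(j))G(p')$, that is,
$$p(j)\ell(p;j)\le(1-p(j))G(p')-G(p).$$
Since $G$ is uniformly continuous, the right side tends to zero uniformly as $p(j)\to0$. Pairs $(p,j)$ with $p(j)<\epsilon$ therefore contribute arbitrarily little to $\rho(T)/T$ when $\epsilon$ is small. Since $p(j)\ell(p;j)\le H$, the other pairs contribute at most $H/\sqrt{T\epsilon}$. Hence $\rho(T)=o(T)$.

Treating the cases $Tp(j)\le1$ and $Tp(j)>1$ separately in the definition of $\rho$, we also obtain
$$\sum_jp(j)\min\{\ell(p;j)^2/\rho,\ \ell(p;j)\}\le n\rho/T\qquad\text{for all }p\in\mathcal D.\tag{2}$$

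*Step 2: rounds with an update.* Properness and $G\ge-H$ imply that $a_i^t\ge0$. The vector $a^t$ differs from $\nabla c_t(w^t)$ by a multiple of $\mathbf 1$, and
$$A_t:=\langle a^t,w^t\rangle=H+c_t(w^t).$$
The same computation at an arbitrary $w$ gives the first inequality below. The second follows from $G\le0$ and $C(\theta)\ge\max_j\theta(j)$:
$$0\le H+c_t(w)\le Z_t\qquad\text{for all }w\in\Delta^m.\tag{3}$$

Fix a round with an update, drop the index $t$, and write $w'$ for the new weights. We have $\eta w_ia_i\le\eta A\le1/2$. Thus the sum $\sum_i(1/w_i-\eta a_i+\lambda)^{-1}$ is at least one at $\lambda=0$ and decreases to zero. So the required $\lambda$ exists, and $0<w_i'\le2w_i$.

Put $y_i=w_i(\eta a_i-\lambda)$, so that $w_i'=w_i/(1-y_i)$. Then
$$\ln\frac{w_i'}{w_i}\le\frac{y_i}{1-y_i}=y_i+w_iw_i'(\eta a_i-\lambda)^2.$$
Moreover, $\sum_iw_iw_i'(\eta a_i-\lambda)=\sum_i(w_i'-w_i)=0$. This says that $\lambda$ is the mean of the numbers $\eta a_i$ with weights $w_iw_i'$, so
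$$\sum_iw_iw_i'(\eta a_i-\lambda)^2\le\eta^2\sum_iw_iw_i'a_i^2\le2\eta^2A^2.$$
It follows that $\lambda\le\eta A+2\eta^2A^2+\sum_i\ln(w_i/w_i')$.

Let $U$ be the set of rounds with an update, and let $\Lambda=\sum_{t\in U}\lambda_t$. For each $i$,
$$0<1/w_i^{T+1}=m+\Lambda-\eta\sum_{t\in U}a_i^t\le m+\Lambda.\tag{4}$$
Summing our bound on $\lambda$ over $U$ therefore gives
$$\Lambda\le\sum_{t\in U}(\eta A_t+2\eta^2A_t^2)+m\ln(1+\Lambda/m).\tag{5}$$
The right side is at most $T+m+\Lambda/2$. Hence $\Lambda\le2T+2m$ and $1+\Lambda/m\le T+3$. Concavity, (4) and (5) now show that for every $u\in\Delta^m$,
$$\sum_{t\in U}(c_t(u)-c_t(w^t))\le\sum_{t\in U}(\langle a^t,u\rangle-A_t)\le m\rho(1+\ln(T+3))+\frac2\rho\sum_{t\in U}Z_t^2.$$

*Step 3: all rounds.* Let $\psi(x)=x^2/(\rho+x)$ for $x\ge0$. This function is increasing and convex, and it satisfies
$$\psi(x)\le\min\{x^2/\rho,x\},\qquad\psi(x+y)\le2\psi(x)+2\psi(y).$$
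For $t\in U$ we have $2Z_t^2/\rho\le3\psi(Z_t)$. For $t\notin U$, (3) gives $c_t(u)-c_t(w^t)\le Z_t\le3\psi(Z_t)$.

Calibration and (2) give $\mathbb E\,\psi(\ell(p_i^t;J^t))\le n\rho/T$. Since $H=\sup_{p\in\mathcal D}\sum_jp(j)\ell(p;j)$, Jensen's inequality and (2) give $\psi(H)\le n\rho/T$. Finally, $Z_t\le H+\max_i\ell(p_i^t;J^t)$. Altogether,
$$\mathbb E\max_u\sum_{t=1}^T(c_t(u)-c_t(w^t))\le m\rho(1+\ln(T+3))+6(m+1)n\rho.\tag{6}$$

*Step 4: from certificates to scores.* The weights $w^t$ are chosen before the draw in round $t$, so $\mathbb E\sum_iw_i^t\xi_i^t=0$. By (1), it remains to bound $\mathbb E\max_i\sum_t\xi_i^t$.

The variable $\xi_i^t$ is the conditional mean of the loss $\ell(p_i^t;J^t)$, given the past and $p_i^t$, minus that loss. Split the loss according to whether it exceeds $\rho$. By (2), the small losses contribute to $\sum_t\xi_i^t$ a martingale of variance at most $n\rho^2$. The large losses contribute at most the sum of their conditional means, which is at most $n\rho$. Hence
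$$\mathbb E\max_i\sum_t\xi_i^t\le\sum_i\mathbb E\Big(\sum_t\xi_i^t\Big)_+\le m(\sqrt n+n)\rho\le2mn\rho.$$
Adding this to (6) and using $6(m+1)\le9m$ proves the theorem. ∎

We complement Theorem 4.1 with two lower bounds. Call a binary rule *symmetric* if it is invariant under relabeling the outcomes.

**Theorem 4.3.** *Consider QA pooling for a rule with convex exposure.*

*(a) If the rule is binary and symmetric and $m\ge4$, then every blind learner has worst-case expected regret $\Omega(\sqrt T)$.*

*(b) Let $\kappa$ be the largest loss of the uniform forecast, and let $p$ be an interior forecast with $p(j)\le1/T$. Every learner, even one that sees outcomes, has worst-case expected regret at least $\frac{Tp(j)}{4n}(\ell(p;j)-2\kappa)$.*

Thus, for two outcomes and fixed $m\ge4$, Theorem 4.1 is optimal up to a factor of $O(\log T)$ for the logarithmic rule, all power rules and all bounded symmetric rules.

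Neyman and Roughgarden proved that convex exposure makes the score concave in the weights, and asked whether the hypothesis can be dropped. It cannot be dropped for any rule.

**Proposition 4.4.** *If the score of the QA pool is concave in the weights for all lists of forecasts and all outcomes, then $s$ has convex exposure.*

Both proofs are in Appendix A.

## 5. QA pooling is the only method that can be learned blindly

We now fix the scoring rule and vary the pooling method. Write $[p]$ for the point mass at the forecast $p$, so that a weighted list of forecasts is a measure $\sum_iw_i[p_i]$.

**Definition 5.1.** A *pooling method* $F$ maps finitely supported probability measures on interior forecasts to interior forecasts, with $F([p])=p$. For a profile $x=(x_1,\dots,x_m)$ of forecasts, write $F_w(x)=F(\sum_iw_i[x_i])$. The method is *smooth* if, for every profile, the map $w\mapsto\mathbf s(F_w(x))$ is continuous on $\Delta^m$ and continuously differentiable on its relative interior.

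Linear and logarithmic pooling are smooth whenever $s$ is continuously differentiable in the interior. Under convex exposure, QA pooling meets the smoothness requirement by Proposition 3.1. Regret for $F$ is defined as in Section 4, with $F$ in place of the QA pool.

**Theorem 5.2.** *Let $F$ be a smooth pooling method that differs from QA pooling with respect to $s$. Then there are $m$, $\kappa>0$ and two finitely supported calibrated laws with the following property. For every $T$, every blind learner has expected regret at least $\kappa T$ on independent draws from one of the two laws.*

For example, under the logarithmic rule one can learn the weights of the logarithmic pool without outcomes, but not those of the linear pool. Under the quadratic rule the situation is reversed.

The proof builds a law under which equal weights are best. It then changes the outcomes in a way that neither the forecasts nor the calibration constraints can detect. For equal weights to remain best, the score vector of the pool must respond linearly to the weights.

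*Proof.* Call two finitely supported calibrated laws *twins* if they induce the same law of the forecast profile. A blind learner's weights have the same distribution under twins.

Suppose that some pair of twins has no common maximizer of the expected score. By compactness, the two suboptimality gaps sum to at least some $2\kappa>0$ at every weight vector. The two expected regrets then sum to at least $2\kappa T$, as required. We may therefore assume that every pair of twins has a common maximizer, and deduce that $F$ is QA pooling.

*Step 1: a law for which equal weights are best.* Fix $m$ and a finite set $R$ of interior forecasts. Let $\bar w$ be the uniform weight vector. We describe a law by giving, for each profile $x\in R^m$, the vector of probabilities of $(x,1),\dots,(x,n)$.

First assign the vector $\epsilon F_{\bar w}(x)$ to every profile. By symmetry,
$$b(r)=\epsilon\sum_{x:\,x_i=r}F_{\bar w}(x)$$
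does not depend on $i$. Now add $r/|R|-b(r)$ to the vector of the unanimous profile $(r,\dots,r)$. For small $\epsilon>0$, all entries are positive. The probability that expert $i$ reports $r$ and outcome $j$ occurs is now $r(j)/|R|$. So we have a calibrated probability law $P$.

All weight vectors give the same pool on unanimous profiles. Up to a constant, the expected score of $w$ under $P$ is therefore
$$\epsilon\sum_x\langle F_{\bar w}(x),\mathbf s(F_w(x))\rangle.$$
By strict properness, $w$ is optimal if and only if $F_w=F_{\bar w}$ on $R^m$.

*Step 2: an undetectable perturbation.* Take $x,y\in R^m$ and an index $i$. Obtain $x',y'$ by exchanging the $i$-th entries of $x$ and $y$. Let $e\in\mathbb R^n$ be small and orthogonal to $\mathbf 1$. Define $P^\pm$ by adding $\pm e$ to the vectors of $x$ and $y$, and $\mp e$ to those of $x'$ and $y'$.

This preserves the probability of each profile. It also preserves the joint law of each single report and the outcome. Hence $P^+$ and $P^-$ are twins.

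Their common maximizer also maximizes the expected score under their average $P$. By Step 1, it gives the same pools as $\bar w$. So $\bar w$ is itself optimal under both $P^+$ and $P^-$. Since $\bar w$ is an interior point, the difference of the two expected scores has zero derivative there. That difference is
$$2\big\langle e,\ \mathbf s(F_w(x))+\mathbf s(F_w(y))-\mathbf s(F_w(x'))-\mathbf s(F_w(y'))\big\rangle.\tag{7}$$

*Step 3: the derivative is constant.* Let $\Psi(\nu)$ be the projection of $\mathbf s(F(\nu))$ orthogonal to $\mathbf 1$. For $a,b$ in the support of $\nu$, define
$$E(\nu;a,b)=\frac{d}{d\tau}\Psi\big(\nu+\tau([a]-[b])\big)\Big|_{\tau=0}.$$
For a profile $x$, abbreviate $E(x)=E(\frac1m\sum_i[x_i];x_1,x_2)$. Differentiating (7) in the direction that moves weight from expert 2 to expert 1 gives
$$E(x)+E(y)=E(x')+E(y').$$
Take $i\ge3$ and choose $y$ with $y_1=y_2$. Then $E(y)=E(y')=0$, so $E(x)=E(x')$. Since $R$ and $y_i$ were arbitrary, $E(x)$ does not depend on $x_3,\dots,x_m$.

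Now let $\nu$ and $\nu'$ have rational masses, and let $a\ne b$ lie in both supports. If $m$ is a common denominator, both measures are uniform measures of profiles that begin with $(a,b)$. Therefore $E(\nu;a,b)=E(\nu';a,b)$.

*Step 4: identifying the method.* Fix distinct interior forecasts $p_1,\dots,p_k$. By Step 3, the map $w\mapsto\Psi(\sum_iw_i[p_i])$ has the same derivative at all rational interior points of $\Delta^k$. By smoothness it is affine on $\Delta^k$. Its values at the vertices are determined by $F([p])=p$, so
$$\mathbf s\Big(F\Big(\sum_iw_i[p_i]\Big)\Big)\in\sum_iw_i\mathbf s(p_i)+\mathbb R\mathbf 1.$$
Applying $\pi$ shows that $F$ is QA pooling. ∎

## 6. Max-min optimality among all aggregators

No pool with weights in the simplex can turn two reports of $1/2$ into certainty, as the example in Section 1.1 requires. We now allow arbitrary aggregators. This section needs neither boundedness nor convex exposure.

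### 6.1. The optimal aggregator

Fix an information structure. The aggregator observes $X$, and knows its law and the forecast $p_i$ attached to each $X_i$. It knows nothing else about the outcome. The case in which only forecasts are observed is $X_i=p_i$.

A *kernel* is a measurable function $q(X)\in\Delta^n$; we identify kernels that agree almost surely. The possible conditional laws of the outcome form the set
$$\mathcal K=\{q:\ \mathbb E[q\mid X_i]=p_i\text{ for all }i\},$$
which contains the true one. An aggregator $f$ is also a kernel. Its expected score when the truth is $q$ is $S(f,q)=\mathbb E\sum_jq(j)s(f;j)$.

**Definition 6.1.** Let $\varphi_1,\dots,\varphi_m$ be bounded measurable functions with values in $\mathbb R^n$, and let $\theta=\sum_i\varphi_i(X_i)$. The *additive QA pool* of $\varphi$ is $\pi(\theta)$. Its *certificate* is
$$\Phi(\varphi)=\mathbb E\Big[\sum_i\langle\varphi_i(X_i),p_i\rangle-C(\theta)\Big].$$

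Ordinary QA pooling corresponds to $\varphi_i=w_i\mathbf s(p_i)$. For every $q\in\mathcal K$, Proposition 3.1 gives
$$\Phi(\varphi)=\mathbb E[\langle\theta,q\rangle-C(\theta)]\le S(\pi(\theta),q),\tag{8}$$
with equality if the pool always has full support.

**Theorem 6.2.** *There is a unique $q^*\in\mathcal K$ that minimizes $\mathbb E\,G(q)$. Let $V$ be the minimum.*

*(a) We have $V=\sup_\varphi\Phi(\varphi)$. If $\Phi(\varphi^k)\to V$, then the pools of $\varphi^k$ converge to $q^*$ in probability. When $X_i=p_i$, Lipschitz functions $\varphi_i$ suffice.*

*(b) We have $V=\max_f\inf_{q\in\mathcal K}S(f,q)$, and the only maximizer is $f=q^*$.*

*(c) If the pool of $\varphi$ belongs to $\mathcal K$, then it equals $q^*$ and $\Phi(\varphi)=V$.*

By Jensen's inequality, $V$ is at least the expected score of the best expert. For the logarithmic rule, (8) is always an equality. In that case $V$ is also the best score available from additive pools to someone who knows the true law of the outcome.

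We use Sion's minimax theorem [Sio58] in the following form. Let $A$ and $B$ be convex subsets of topological vector spaces, with $A$ compact. If a real function on $A\times B$ is convex and lower semicontinuous in its first argument, and concave and continuous in its second, then $\min_A\sup_B=\sup_B\min_A$.

*Proof.* The set of all kernels is convex, closed and bounded in $L^2$, hence weakly compact. Its subset $\mathcal K$ is convex and weakly closed. The functional $\mathbb E\,G(q)$ is strictly convex and norm continuous, hence weakly lower semicontinuous. So $q^*$ exists and is unique.

Consider
$$L(q,\varphi)=\mathbb E\Big[G(q)+\sum_i\langle\varphi_i(X_i),p_i-q\rangle\Big].$$
Minimizing pointwise over all kernels gives $\Phi(\varphi)$. The supremum over $\varphi$ is $\mathbb E\,G(q)$ if $q\in\mathcal K$, and $+\infty$ otherwise. When $X_i=p_i$, this remains true for Lipschitz $\varphi_i$, because Lipschitz functions separate finite signed measures on $\Delta^n$. Sion's theorem gives $V=\sup\Phi$.

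Next, write $r=\pi(\theta)$. Use the test point $(q+r)/2$ in the definition of $C$, together with $C(\theta)=\langle\theta,r\rangle-G(r)$, to obtain
$$G(q)-\langle\theta,q\rangle+C(\theta)\ge G(q)+G(r)-2G\Big(\frac{q+r}2\Big).$$
For $q=q^*$, the left side has expectation $V-\Phi(\varphi)$ by (8). The right side is nonnegative. By strict convexity and compactness, it is bounded away from zero whenever $\|q-r\|$ is. This proves (a).

For (b), choose a maximizing sequence whose pools converge almost surely to $q^*$. Scores are continuous and nonpositive, so Fatou's lemma and (8) give $S(q^*,q)\ge V$ for every $q\in\mathcal K$. On the other hand, strict properness gives $S(f,q^*)\le V$, with equality only for $f=q^*$.

For (c), take $q=\pi(\theta)$ in (8). This gives $\Phi(\varphi)=\mathbb E\,G(\pi(\theta))\ge V\ge\Phi(\varphi)$, so $\pi(\theta)$ is the minimizer. ∎

Additive pools remain optimal if the aggregator knows less, such as only the marginal laws of the forecasts, or nothing at all.

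**Corollary 6.3.** *Let $\mathcal L$ be a nonempty, convex, weakly closed set of laws of forecast profiles, each arising from a calibrated law. Let $b$ be a continuous function of the profile. Consider maximizing the worst case of $\mathbb E[s(f;J)-b]$ over all calibrated laws whose profile law is in $\mathcal L$. The supremum over additive QA pools equals the supremum over all aggregators.*

*Proof.* By Theorem 6.2, no aggregator guarantees more than $\inf_{\mu\in\mathcal L}\sup_\varphi(\Phi_\mu(\varphi)-\mathbb E_\mu b)$, where $\varphi$ is Lipschitz. The expression is continuous and affine in $\mu$, and continuous and concave in $\varphi$. Since $\mathcal L$ is compact, Sion's theorem exchanges the two operations. Now apply (8). ∎

The choice $b=\sum_iw_iG(p_i)$ compares the aggregator with a random expert, as in [NR21].

### 6.2. Learning the optimal aggregator

Let $X_i=p_i$, and suppose that we see $T$ independent forecast profiles. We can approach $V$ with no further assumptions. For binary outcomes we also give a finite-sample bound, in a version that tolerates miscalibration.

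For $n=2$, identify a forecast with its probability of outcome 1. For $\beta>0$, let $\mathcal K_\beta$ be the set of kernels satisfying
$$\big|\mathbb E[(q-p_i)\,\mathbb 1\{p_i\ge z\}]\big|\le\beta\qquad\text{for all }i\text{ and }z\in[0,1].$$
Let $V_\beta=\sup_f\inf_{q\in\mathcal K_\beta}S(f,q)$.

**Theorem 6.4.**

*(a) There is a procedure that maps the $T$ profiles to an additive QA pool $f_T$ such that, for every calibrated law, $\mathbb E\inf_{q\in\mathcal K}S(f_T,q)\to V$.*

*(b) Let $n=2$, and suppose that $\mathcal K_{\beta/2}$ is nonempty. A convex program with at most $mT$ variables yields an additive QA pool $f_T$ with*
$$\mathbb E\inf_{q\in\mathcal K_\beta}S(f_T,q)\ge V_\beta-\frac{8H}{\beta}\sqrt{\frac{2\ln(2m(T+1))}{T}}.$$

In (b), the benchmark ranges over all functions of $m$ real-valued forecasts, yet the number of samples needed grows only logarithmically in $m$. The proof is in Appendix B.

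### 6.3. A one-round market

If the experts know the information structure, the aggregator needs no data. Each expert sees a signal $X_i$ and submits an order $\varphi_i(X_i)\in\mathbb R^n$, where one share of type $j$ pays $1$ if $J=j$. Orders are simultaneous, and strategies are bounded measurable functions.

A market maker fills the total order $\theta$ at cost $C(\theta)-C(0)$ and announces the price $\pi(\theta)$. The experts split the profit $\theta(J)-C(\theta)+C(0)$ equally. The market maker loses at most $C(0)=H$.

**Theorem 6.5.** *In every Bayes–Nash equilibrium, the price is the max-min optimal aggregate $q^*$ of the experts' signals. An equilibrium exists if the signals take finitely many values and either $s$ is bounded or $\mathbb E[\delta_J\mid X]$ always has full support.*

*Proof.* Each expert's expected payoff is $(\Phi(\varphi)+H)/m$. The derivative of $\Phi$ when $\varphi_i$ moves in a bounded direction $\chi(X_i)$ is $\mathbb E\langle\chi(X_i),p_i-\pi(\theta)\rangle$. In equilibrium this vanishes for all $i$ and $\chi$, so $\pi(\theta)\in\mathcal K$. Theorem 6.2(c) then gives $\pi(\theta)=q^*$.

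Any maximizer of $\Phi$ is an equilibrium, so it suffices to find one. Suppose first that the posterior $q$ has all entries at least $\epsilon>0$. We may restrict to orders orthogonal to $\mathbf 1$. Since
$$\langle\theta,q\rangle-C(\theta)\le-\epsilon\big(\max_j\theta(j)-\min_j\theta(j)\big),$$
(8) shows that $\Phi$ tends to $-\infty$ at infinity on the finite-dimensional space of such total orders. Hence it attains its maximum.

If instead $s$ is bounded, then $x\mapsto\sup_p\langle\mathbf s(p),x\rangle$ extends $G$ to a finite convex function on $\mathbb R^n$. So $V$ is the minimum of a finite convex function under finitely many feasible affine constraints. Such a program has Lagrange multipliers [Roc70, Theorem 28.2]. The multipliers of the constraints $\mathbb E[q\mid X_i]=p_i$ give a $\varphi$ with $\Phi(\varphi)=V$. ∎

**Corollary 6.6.** *With finitely many signal values, every equilibrium price equals the full posterior $\mathbb E[\delta_J\mid X]$ in each of the following cases.*

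*(a) The rule is logarithmic, and the experts see arbitrarily overlapping subsets of some conditionally independent pieces of evidence, with positive prior and likelihoods.*

*(b) One expert's signal determines all the others.*

*(c) The outcome is the unique maximizer over $j$ of $\sum_iu_i(X_i)(j)$, for some functions $u_i$.*

*Proof.* In (a), $\pi$ is the softmax map. Assign each observed piece of evidence to one expert who sees it. Let $\varphi_i$ be the sum of the log-likelihood vectors assigned to expert $i$, and add the log prior to $\varphi_1$. The pool is the full posterior, which lies in $\mathcal K$, so Theorem 6.2(c) applies.

In (b), the constraint for that expert determines $q\in\mathcal K$. In (c), every $q\in\mathcal K$ satisfies $\mathbb E\langle\sum_iu_i(X_i),\delta_J-q\rangle=0$. The integrand is nonnegative and vanishes only when $q=\delta_J$. ∎

Case (a) is the partial evidence model of [BG18]. The market avoids double counting although the market maker does not know who has seen what. Case (c) includes the weighted threshold events studied for multi-round markets in [FFPS05].

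## 7. Conclusions and future work

When experts are Bayesian and outcomes are unavailable, the scoring rule determines how to pool. Its QA pool is the only smooth method whose weights can be learned, and the additive form of that pool is max-min optimal among all aggregators. Several questions remain open.

- Our lower bounds do not match Theorem 4.1 for every rule, and we have not determined the right dependence on $m$ and $n$.
- Theorem 5.2 uses differentiability. Is continuity enough?
- Without convex exposure, Proposition 4.4 rules out concavity. Can weights still be learned efficiently when outcomes are observed?
- Theorem 6.5 assumes equilibrium play. How quickly do experts who must learn the information structure reach the optimal price?

## A. Details omitted from Section 4

*Proof of Theorem 4.3.* Duplicating experts does not change the available pools. It therefore suffices to take $m=4$ in (a) and $m=2$ in (b).

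(a) Identify forecasts with their probability of outcome 1. Put $a=3/4$, $b=1/4$ and $z=1/2$. Let $\epsilon=1/(40\sqrt T)$ and $\mu=1/6+\epsilon/3$. Define $P^+$ as follows.

| Profiles | Probability of each | Outcome |
|---|---|---|
| $(a,a,b,b)$, $(b,b,a,a)$ | $\epsilon$ | 1 and 2, respectively |
| $(a,a,a,a)$, $(b,b,b,b)$ | $\mu$ | 1 and 2, respectively |
| $(a,b,z,z)$, $(b,a,z,z)$ | $\mu+\epsilon$ | fair coin |
| $(z,z,a,b)$, $(z,z,b,a)$ | $\mu-3\epsilon$ | fair coin |

The probabilities sum to one. Given a report of $a$ by expert 1 or by expert 3, outcome 1 has probability, respectively,
$$\frac{\epsilon+\mu+(\mu+\epsilon)/2}{2\mu+2\epsilon}=\frac34,\qquad\frac{\mu+(\mu-3\epsilon)/2}{2\mu-2\epsilon}=\frac34.$$
The remaining calibration conditions follow by symmetry. Let $P^-$ be obtained by exchanging experts $1,2$ with experts $3,4$.

The two profile laws differ by $4\epsilon$ on four profiles, each of probability at least $1/10$, and agree elsewhere. Their $\chi^2$ divergence, and hence their Kullback–Leibler divergence, is at most $640\epsilon^2$. By Pinsker's inequality, the laws of $T$ profiles are within total variation distance $1/2$.

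Let $v=w_1+w_2$. By concavity and symmetry, replacing $w$ by $(\frac v2,\frac v2,\frac{1-v}2,\frac{1-v}2)$ does not lower the expected score. For these weights, the pools in the last three rows do not depend on $v$. In the first row, under $P^+$, the probability given to the true outcome increases with $v$. It equals $1/2$ at $v=1/2$ and $3/4$ at $v=1$.

Put $d=s(a;1)-s(z;1)>0$. Under $P^+$, the expected one-round regret against $(\frac12,\frac12,0,0)$ is nonnegative, and it is at least $2\epsilon d$ when $v\le1/2$. The symmetric statement holds under $P^-$ when $v>1/2$. In every round, a blind learner satisfies $P^+(v\le1/2)+P^-(v>1/2)\ge1/2$. The two expected regrets thus sum to at least $\epsilon dT=d\sqrt T/40$.

(b) Let $u$ be the uniform forecast. We may assume that $p\ne u$, since otherwise the bound is negative. Put $\epsilon=p(j)/(2n)$. Give each of the profiles $(p,u)$ and $(u,p)$ probability $\epsilon$, with outcome $j$. For $r\in\{p,u\}$, give the profile $(r,r)$ the vector of outcome masses $r/2-\epsilon\delta_j$. This is a calibrated law; use it in every round.

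Weights matter only when the experts disagree. Let $L(v)$ be the loss on outcome $j$ of the pool with weight $v$ on $p$ and $1-v$ on $u$. By convexity, $(L(v)+L(1-v))/2\ge L(1/2)$. So no learner does better in expectation than constant equal weights.

The regret of equal weights is always nonnegative. It is at least $L(1/2)-L(0)$ if there is exactly one disagreement, an event of probability $2\epsilon T(1-2\epsilon)^{T-1}\ge\epsilon T$.

For $\theta=(\mathbf s(p)+\mathbf s(u))/2$, we have $C(\theta)\ge\langle\theta,p\rangle-G(p)\ge-\kappa/2$. Hence
$$L(1/2)-L(0)=C(\theta)-\theta(j)-\ell(u;j)\ge\ell(p;j)/2-\kappa.$$
Multiplying by $\epsilon T$ gives the claim. ∎

*Proof of Proposition 4.4.* Let $\theta$ be in the convex hull of $\mathbf s(\mathcal D)$, let $r$ be an interior forecast, and put $\theta_\tau=(1-\tau)\mathbf s(r)+\tau\theta$. By hypothesis, $\tau\mapsto s(\pi(\theta_\tau);j)$ is concave on $[0,1]$.

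For small $\tau$ the pool is interior, so this function equals $\theta_\tau(j)-C(\theta_\tau)$. At zero it has value $s(r;j)$ and derivative $\langle\delta_j-r,\theta-\mathbf s(r)\rangle$. Bounding it by its tangent gives
$$s(\pi(\theta);j)\le\theta(j)-(\langle\theta,r\rangle-G(r)).$$
Let $r\to\pi(\theta)$ and compare with Proposition 3.1. We obtain $\theta=\mathbf s(\pi(\theta))+C(\theta)\mathbf 1$, which is convex exposure. ∎

## B. Details omitted from Section 6

*Proof of Theorem 6.4.* Let $\widehat\Phi$ be the certificate with the expectation replaced by the sample average.

(a) For a positive integer $k$, consider those $\varphi$ whose components are bounded by $k$ and $k$-Lipschitz. By the Arzelà–Ascoli theorem, they have a finite $1/k$-net $N_k$ in the supremum norm. Since $|\Phi(\varphi)-\Phi(\varphi')|\le2\sum_i\|\varphi_i-\varphi_i'\|_\infty$, Theorem 6.2(a) gives $\max_{N_k}\Phi\to V$.

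For fixed $k$, the certificates of the members of $N_k$ are expectations of finitely many bounded functions. So $\mathbb E\max_{N_k}|\widehat\Phi-\Phi|\to0$ as $T\to\infty$, uniformly over laws. Choose $k=k(T)\to\infty$ slowly enough that this convergence persists, and let $\widehat\varphi$ maximize $\widehat\Phi$ over $N_k$. Then $\mathbb E\,\Phi(\widehat\varphi)\to V$. The claim follows from (8) and Theorem 6.2(b).

(b) Write a scalar $\theta$ for the vector $(\theta,0)$. For finitely supported coefficients $a=(a_{i,z})$, let
$$\varphi_i(p_i)=\sum_za_{i,z}\mathbb 1\{p_i\ge z\},$$
and write $\Phi(a)$ for the certificate. As in (8), the pool scores at least $\Phi(a)-\beta\|a\|_1$ against every $q\in\mathcal K_\beta$.

Repeating the minimax argument of Theorem 6.2 with $L(q,a)-\beta\|a\|_1$ gives
$$\sup_a\{\Phi(a)-\beta\|a\|_1\}=\min_{q\in\mathcal K_\beta}\mathbb E\,G(q)\ge V_\beta.$$
Testing with a kernel in $\mathcal K_{\beta/2}$ shows that $\Phi(a)\le\beta\|a\|_1/2$. Since $\Phi(0)=-H$, the supremum may be restricted to $\|a\|_1\le B:=2H/\beta$.

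Let $\widehat a$ maximize $\widehat\Phi(a)-\beta\|a\|_1$ over this ball. Only thresholds at the observed reports are needed, so this is a convex program in at most $mT$ variables.

We use three standard facts about Rademacher averages [SB14, Chapter 26]:

- The expected supremum of the sample mean minus the true mean is at most twice the expected Rademacher average.
- The convex hull of $N$ vectors in $[-1,1]^T$ has Rademacher average at most $\sqrt{2\ln N/T}$.
- Composition with a 1-Lipschitz function does not increase the Rademacher average.

On the sample, the functions $\pm\mathbb 1\{p_i\ge z\}$ give at most $2m(T+1)$ vectors, as do the functions $\pm p_i\mathbb 1\{p_i\ge z\}$. Put $r=\sqrt{2\ln(2m(T+1))/T}$. Each of the two terms of the certificate then has Rademacher average at most $Br$, so
$$\mathbb E\sup_{\|a\|_1\le B}\big(\widehat\Phi(a)-\Phi(a)\big)\le4Br.$$
For every fixed $a$ in the ball, it follows that
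$$\mathbb E\big[\Phi(\widehat a)-\beta\|\widehat a\|_1\big]\ge\Phi(a)-\beta\|a\|_1-4Br.$$
Taking the supremum over $a$ completes the proof. ∎
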